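\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
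\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Ulrich complexity of intersections of diagonal quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential growth rate of the Ulrich complexity of smooth complete intersections of diagonal quadrics, in every codimension. For a fixed number $c$ of equations, the least rank of an Ulrich bundle in dimension $n$ is $2^{n/2+o(n)}$, uniformly in the coefficients. The rate is therefore that of a single quadric, whatever the value of $c$. The standard tensor product construction gives the exponent $\lceil c/2\rceil n/2$. The proof applies the residue theorem on a curve through the coefficient vectors of the equations, and thereby writes a diagonal biquadratic form as a short sum of squares.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X\subset\PP^{N-1}$ be a smooth projective variety of dimension $n$. A nonzero vector bundle $\cE$ on $X$ is called \textbf{Ulrich} if the twists $\cE(-1),\dots,\cE(-n)$ have no cohomology. Such a bundle expresses a power of the Chow form of $X$ as the determinant of a linear matrix, and the exponent is the rank of the bundle \cite{ES03}. The least possible rank is the \textbf{Ulrich complexity} $\uc(X)$; see \cite{BES17, Bea18}.

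Ulrich bundles need not exist \cite{Ang26}, but Herzog, Ulrich and Backelin constructed them on all complete intersections \cite{HUB91}. On these varieties the basic problem is to find the size of $\uc(X)$. The construction of \cite{HUB91} multiplies together one contribution from each equation, and each contribution is exponential in $n$. It is natural to ask whether every new equation really forces a new exponential factor.

\subsection{Intersections of diagonal quadrics}

For two quadrics it does not. On a smooth quadric of dimension $n$, the indecomposable Ulrich bundles are the spinor bundles, of rank $2^{\lfloor (n-1)/2\rfloor}$. By the work of Eisenbud and Schreyer \cite{ES25} and of Jung, Lee and Moon \cite{JLM26}, a smooth intersection of two quadrics has the same Ulrich complexity.

Every smooth intersection of two quadrics can be put in diagonal form \cite[Proposition~2.1]{Rei72}. So these varieties are the case $c=2$ of the smooth complete intersections of \textbf{diagonal quadrics}
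\begin{equation}\label{eqn:diagonal}
X=\Bigl\{\,x\in\PP^{n+c}\ :\ \sum_{i=1}^{n+c+1}\lambda_{ia}x_i^2=0\ \text{ for }1\le a\le c\,\Bigr\}.
\end{equation}
Our main result gives the growth rate of their Ulrich complexity for every $c$.

\begin{theoremletter}\label{thm:main}
For every $c\ge2$ there is a constant $K_c$ with the following property. If $X$ is a smooth complete intersection of $c$ diagonal quadrics, of dimension $n\ge1$, then
\[
\frac n2-c\ \le\ \log_2\uc(X)\ \le\ \frac n2+K_c\,n^{1-\frac1{c-1}}.
\]
In particular, for fixed $c$ we have $\uc(X)=2^{n/2+o(n)}$, uniformly in $X$.
\end{theoremletter}

The coefficients $\lambda_{ia}$ are subject to no condition other than the smoothness of $X$. The lower bound is a direct consequence of a theorem of Dhillon, Ramanathan and Visscher \cite{DRV26}. Our contribution is the construction of bundles that match it.

The upper bound is a special case of an estimate that applies to any intersection of quadrics. The equations $\bq=(q_1,\dots,q_c)$ can always be written as
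\begin{equation}\label{eqn:presentation}
\bq=\sum_{i=1}^w\lambda_i\,y_i^2,\qquad \lambda_i\in\CC^c\setminus\{0\},
\end{equation}
where the $y_i$ are linear forms, not necessarily independent. We call the points $[\lambda_i]\in\PP^{c-1}$ the \textbf{coefficient points} of \eqref{eqn:presentation}.

\begin{theoremletter}\label{thm:curve}
Let $X$ be a smooth complete intersection of $c\ge2$ quadrics, of positive dimension, with equations \eqref{eqn:presentation}.
\begin{enumerate}
\item If the coefficient points lie on a reduced curve of degree $\delta$ in $\PP^{c-1}$, then $X$ carries a stable Ulrich bundle $\cE$ with
\[
\log_2\rank\cE\ \le\ \frac{w-c-1}{2}+6c\,2^c\,\delta .
\]
\item There is always such a curve with $\delta\le c^{\,c-2}\,w^{1-\frac1{c-1}}$.
\end{enumerate}
\end{theoremletter}

Thus each square in \eqref{eqn:presentation} contributes, asymptotically, a factor $\sqrt2$ to the rank, however many of the equations contain it. When $\delta$ is bounded we obtain the exact order of magnitude.

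\begin{corollary}\label{cor:bounded}
Fix $c\ge2$ and $\delta\ge1$. As $X$ ranges over the smooth complete intersections \eqref{eqn:diagonal} whose coefficient points lie on a reduced curve of degree at most $\delta$, the ratio $\uc(X)/2^{n/2}$ stays between two positive constants.
\end{corollary}

For $c=2$ the curve is $\PP^1$ itself, so the hypothesis of the corollary always holds.

We do not determine the exact value of $\uc(X)$ for $c\ge3$, and we do not know whether the error term in Theorem~\ref{thm:main} is needed. Moreover, a general intersection of three or more quadrics is not diagonal, and its growth rate is not determined here. Proposition~\ref{prop:commutator} shows that our construction cannot reach the rate $2^{n/2}$ on such a variety.

\subsection{Known results}

Ulrich bundles on the intersection of two quadrics in $\PP^5$ were studied in \cite{CKL21}. Eisenbud and Schreyer treated all dimensions and stated a conjecture on the possible ranks \cite{ES25}, which was proved in \cite{JLM26}. These papers rely on the hyperelliptic curve, or the stacky line, attached to a pencil of quadrics. For $c\ge3$ the corresponding object is a sheaf of Clifford algebras on $\PP^{c-1}$, and the reduction to bundles on that curve is no longer available.

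For $c\ge3$ the recent literature concerns lower bounds. Ranks at most three are excluded in dimension at least five in \cite{LR26}. Exponential lower bounds were obtained by Lopez and Takahashi for three quadrics \cite{LT26}, and in \cite{DRV26} for every fixed multidegree. The best general upper bound that we could find in the literature comes from tensor products. Tensoring $c$ spinor bundles, in the manner of \cite{HUB91}, gives rank $2^{cn/2+O(1)}$. Grouping the equations in pairs and using \cite{ES25} improves this to $2^{\lceil c/2\rceil n/2+O(1)}$. For three diagonal quadrics, Theorem~\ref{thm:main} replaces the resulting bound $2^{n+O(1)}$ by $2^{n/2+O(\sqrt n)}$.

\subsection{Outline of proof}

There are two reductions. In \S\ref{sec:squares} we consider the biquadratic form $\sum_a s_a^2q_a(x)$. If it is a sum of $\ell$ squares of bilinear forms, then a Clifford module gives an Ulrich bundle of rank about $2^{\ell/2}$. The obvious expression has $\ell=cw$, and the task is to reach $\ell=w+o(w)$. This step is close in spirit to the direct construction for two quadrics in \cite{ES25}. For $c=2$, short sums of squares are familiar from the theory of varieties of minimal degree \cite{BPSV19}. Real diagonal biquadratic forms in few variables are studied in \cite{XCQ26}.

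Suppose that every coefficient point is repeated $m$ times, for a suitable power of two $m$ depending only on $c$. Then the composition formulas of Hurwitz and Radon \cite{Sha00} give $\ell\le w$. On a smooth diagonal intersection, however, the coefficient points are distinct. In \S\ref{sec:curves} we show that one set of coefficient points can be exchanged for another set on the same irreducible curve, at a cost that depends on the degree of the curve and not on the number of points. This creates the required repetitions. The tool is the residue theorem, used as in the classical theory of theta characteristics and self-associated point sets \cite{Mum71, EP00}.

In \S\ref{sec:existence} we find a curve of small degree through any finite set. The theorems are deduced in \S\ref{sec:proof}.

We work over $\CC$. Throughout, $c\ge2$ and
\[
m:=2^{\lfloor c/2\rfloor+1}.
\]
We have not tried to optimize the constants that depend on $c$.

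\section{Preliminaries}\label{sec:prelim}

\subsection{Ulrich bundles}\label{ssec:ulrich}

Let $P=\CC[x_1,\dots,x_N]$, and let $X\subset\PP^{N-1}$ be a smooth complete intersection of $c$ quadrics $q_1,\dots,q_c$, of dimension $n=N-c-1\ge1$. Its degree is $2^c$.

We use the following standard criterion \cite[\S2]{ES03}, \cite{Bea18}. Let $M\neq0$ be a graded $P/(q_1,\dots,q_c)$-module with a linear resolution
\[
0\to P(-c)^{\oplus b_c}\to\cdots\to P(-1)^{\oplus b_1}\to P^{\oplus b_0}\to M\to0 .
\]
Then the sheaf associated with $M$ is an Ulrich bundle on $X$ of rank $b_0/2^c$.

An Ulrich bundle is semistable and its Jordan--H\"older factors are Ulrich \cite[Theorem~2.9]{CH12}. Hence every Ulrich bundle of rank $\uc(X)$ is stable.

\subsection{The lower bound}

For intersections of quadrics, the divisibility theorem of Dhillon, Ramanathan and Visscher reads as follows.

\begin{theorem}[{\cite[Theorem~3.3(ii)]{DRV26}}]\label{thm:DRV}
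Let $r$ be the rank of an Ulrich bundle on $X$, and let $k=\lfloor(n-1)/2\rfloor$. Then the coefficients of $T^0,\dots,T^k$ in the power series $r(1-T/2)^{-c}$ are integers.
\end{theorem}

\begin{corollary}\label{cor:lower}
We have $\uc(X)\ge2^{n/2-c}$.
\end{corollary}

\begin{proof}
Multiply the series by $(2-T)^{c-1}\in\ZZ[T]$. The product is $2^{c-1}r(1-T/2)^{-1}$, so its coefficient $2^{c-1-k}r$ of $T^k$ is a positive integer. Therefore $r\ge2^{k+1-c}$, and $k+1\ge n/2$.
\end{proof}

\subsection{Clifford modules}\label{ssec:clifford}

For every $k\ge1$ there are a vector space $S$ of dimension $2^{\lfloor k/2\rfloor}$ and endomorphisms $\gamma_1,\dots,\gamma_k$ of $S$ such that
\[
\gamma_i^2=1,\qquad \gamma_i\gamma_j=-\gamma_j\gamma_i\quad(i\ne j).
\]
One takes for $S$ a simple module over the Clifford algebra of a nondegenerate quadratic form in $k$ variables. The relations say that $(\sum_iu_i\gamma_i)^2=\sum_iu_i^2$ for commuting variables $u_i$.

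\section{Reduction to sums of squares}\label{sec:squares}

By a \textbf{system} on a finite-dimensional vector space $V$ we mean a $c$-tuple $\bq=(q_1,\dots,q_c)$ of quadratic forms on $V$.

\begin{definition}
The \textbf{length} $\ell(\bq)$ of a system $\bq$ is the least $\ell\ge0$ for which there are bilinear forms $b_1,\dots,b_\ell$ on $\CC^c\times V$ with
\begin{equation}\label{eqn:sos}
\sum_{a=1}^cs_a^2\,q_a(x)=\sum_{j=1}^\ell b_j(s,x)^2 .
\end{equation}
\end{definition}

The length is finite by Lemma~\ref{lem:length}(2) below, applied to the zero subspace.

\subsection{From sums of squares to Ulrich bundles}

\begin{proposition}\label{prop:bundle}
Let $X$ be a smooth complete intersection of $c$ quadrics, of positive dimension, defined by a system $\bq$ of length $\ell$. Then $X$ carries an Ulrich bundle of rank $2^{\lfloor(\ell-c)/2\rfloor}$.
\end{proposition}

\begin{proof}
By \S\ref{ssec:clifford} there are pairwise anticommuting involutions $\gamma_1,\dots,\gamma_\ell,\epsilon_1,\dots,\epsilon_c$ of a vector space $S$ of dimension $2^{\lfloor(\ell+c)/2\rfloor}$. With $b_j$ as in \eqref{eqn:sos}, write
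\[
\sum_{j=1}^\ell b_j(s,x)\gamma_j=\sum_{a=1}^cs_aG_a(x).
\]
Each $G_a$ is a matrix of linear forms in $x$, and it anticommutes with every $\epsilon_b$. The square of the left side is $\sum_as_a^2q_a(x)$. Comparing coefficients of the monomials in $s$, we get
\[
G_a^2=q_a,\qquad G_aG_b=-G_bG_a\quad(a\ne b).
\]
Put $Z_a:=\sqrt{-1}\,\epsilon_aG_a$. Then $Z_aZ_b=\epsilon_a\epsilon_bG_aG_b$ for all $a$ and $b$. Hence
\[
Z_a^2=q_a,\qquad Z_aZ_b=Z_bZ_a .
\]

So the free $P$-module $F=S\otimes P$ is a finitely generated graded module over the polynomial ring $P[z_1,\dots,z_c]$, where $z_a$ has degree one and acts by $Z_a$. The sequence $z_1^2,\dots,z_c^2$ acts as $q_1,\dots,q_c$, so it is $F$-regular. The depth of an ideal on $F$ depends only on its radical, and therefore $(z_1,\dots,z_c)$ has depth $c$ on $F$. It follows that the Koszul complex
\[
0\to F(-c)\to\cdots\to F(-2)^{\oplus\binom c2}\to F(-1)^{\oplus c}\to F
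\]
is a resolution of $M:=F/(z_1,\dots,z_c)F$. This is a linear free resolution over $P$, and $M$ is annihilated by each $q_a=z_a^2$. By \S\ref{ssec:ulrich}, $M$ defines an Ulrich bundle on $X$ of rank $\dim S/2^c=2^{\lfloor(\ell-c)/2\rfloor}$.
\end{proof}

\subsection{Elementary bounds on the length}

\begin{lemma}\label{lem:length}
Let $\bq$ and $\bq'$ be systems on $V$.
\begin{enumerate}
\item We have $\ell(\bq+\bq')\le\ell(\bq)+\ell(\bq')$, and $\ell(\bq\circ\psi)\le\ell(\bq)$ for every linear map $\psi:V'\to V$.
\item If $\bq$ vanishes on a subspace of codimension $d$, then $\ell(\bq)\le2cd$.
\item For $\lambda\in\CC^c$ and linear forms $y,y_1,\dots,y_m$ on $V$,
\[
\ell(\lambda y^2)\le c,\qquad \ell\bigl(\lambda(y_1^2+\dots+y_m^2)\bigr)\le m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition. For the other parts, note that a product of two bilinear forms is a sum of two squares:
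\[
uv=\Bigl(\frac{u+v}2\Bigr)^2+\Bigl(\sqrt{-1}\,\frac{u-v}2\Bigr)^2 .
\]

(2) Let $u_1,\dots,u_d$ be linear forms defining the subspace. Then $q_a=\sum_ju_jv_{aj}$ for some linear forms $v_{aj}$. So $\sum_as_a^2q_a=\sum_{a,j}(s_au_j)(s_av_{aj})$ is a sum of $cd$ products of bilinear forms.

(3) Write $\lambda=(\mu_1^2,\dots,\mu_c^2)$ and put $\sigma_a=\mu_as_a$. The first bound comes from the expression $\sum_a(\sigma_ay)^2$. The second is a Hurwitz--Radon identity, which we recall. Take $\gamma_1,\dots,\gamma_c$ acting on $S=\CC^{m/2}$ as in \S\ref{ssec:clifford}, and put $\gamma=\sum_a\sigma_a\gamma_a$. Let $v$ and $v'$ be the column vectors with entries $y_{2j-1}+\sqrt{-1}\,y_{2j}$ and $y_{2j-1}-\sqrt{-1}\,y_{2j}$, for $1\le j\le m/2$. Then
\[
\Bigl(\sum_a\sigma_a^2\Bigr)(y_1^2+\dots+y_m^2)=v^T\gamma^2v'=(\gamma^Tv)^T(\gamma v').
\]
The right side is a sum of $m/2$ products of bilinear forms.
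\end{proof}

\section{Reduction to curves}\label{sec:curves}

By Lemma~\ref{lem:length}(3), a sum of $m$ squares with a common coefficient vector has length at most $m$. In this section we bring an arbitrary presentation \eqref{eqn:presentation} into this shape, up to errors that are controlled by Lemma~\ref{lem:length}(2).

\subsection{Square roots without sections}

The next fact is classical, and we include its short proof.

\begin{lemma}\label{lem:theta}
Let $C$ be a smooth connected projective curve of genus $g$, and let $\cB$ be a line bundle on $C$ of degree at most $g-1$. Then there is a line bundle $\eta$ with $\eta^{\otimes2}\cong\cO_C$ and $\rH^0(C,\cB\otimes\eta)=0$.
\end{lemma}

\begin{proof}
The case $g=0$ is clear, so let $g\ge1$. After twisting by an effective divisor we may assume that $\deg\cB=g-1$. Then
\[
\Theta:=\{\eta\in J:\rH^0(C,\cB\otimes\eta)\ne0\}
\]
is a theta divisor on $J=\Pic^0(C)$. Suppose that $\Theta$ contains all of $J[2]$.

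Let $[2]:J\to J$ be the doubling map. The sheaf $[2]_*\cO_J$ is the direct sum of the $2$-torsion line bundles $\alpha$ on $J$. So $\rH^0(J,[2]^*\cO(\Theta))$ is spanned by pullbacks of sections of the bundles $\cO(\Theta)\otimes\alpha$. Since the polarization is principal, each of these bundles has a unique effective divisor, which is the translate of $\Theta$ by a point of $J[2]$. By assumption, all these translates pass through the origin. So the origin is a base point of $[2]^*\cO(\Theta)$.

On the other hand, $[2]^*\cO(\Theta)$ is algebraically equivalent to $\cO(4\Theta)$. It is therefore a translate of $\cO(4\Theta)$, which has no base points. This is a contradiction.
\end{proof}

\subsection{Exchanging coefficient points}

\begin{proposition}\label{prop:exchange}
Let $\Gamma\subset\PP^{c-1}$ be an irreducible curve of degree $\delta$. Let $\lambda_1,\dots,\lambda_{2e}\in\CC^c\setminus\{0\}$ represent $2e$ distinct points of $\Gamma$. Consider the systems
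\[
\bq'(y)=\sum_{i=1}^e\lambda_i\,y_i^2,\qquad \bq''(y)=\sum_{i=1}^e\lambda_{e+i}\,y_i^2
\]
on $\CC^e$. Then there is a linear map $\psi:\CC^e\to\CC^e$ such that $\bq'-\bq''\circ\psi$ vanishes on a subspace of codimension at most $\lceil\delta/2\rceil$.
\end{proposition}

\begin{proof}
Let $\nu:C\to\Gamma$ be the normalization, let $g$ be the genus of $C$, and set $d=\lceil\delta/2\rceil$. Choose $p_i\in C$ over $[\lambda_i]$. These $2e$ points are distinct. Put
\[
D'=p_1+\dots+p_e,\qquad D''=p_{e+1}+\dots+p_{2e}.
\]
If $\delta$ is even, let $\cH=\nu^*\cO(1)$. If $\delta$ is odd, let $\cH=\nu^*\cO(1)\otimes\cO_C(o)$ for a point $o$ different from all the $p_i$. In both cases $\deg\cH=2d$, and the coordinates of $\PP^{c-1}$ give sections $h_1,\dots,h_c$ of $\cH$ with
\begin{equation}\label{eqn:values}
[h_1(p_i):\dots:h_c(p_i)]=[\lambda_i]\qquad(1\le i\le2e).
\end{equation}

The line bundle $\omega_C(D'+D'')\otimes\cH^{-1}$ has even degree. So there are a line bundle $\cL$ and an isomorphism
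\begin{equation}\label{eqn:root}
\cH\otimes\cL^{\otimes2}\cong\omega_C(D'+D''),\qquad \deg\cL=g-1+e-d .
\end{equation}
The bundle $\cL(-D')$ has degree $g-1-d$. By Lemma~\ref{lem:theta}, after twisting $\cL$ by a $2$-torsion line bundle we may assume that
\begin{equation}\label{eqn:nosections}
\rH^0(C,\cL(-D'))=0 .
\end{equation}

Let $f\in\rH^0(C,\cL)$. By \eqref{eqn:root}, $h_af^2$ is a rational differential with at most simple poles at the $p_i$, and no other poles. Trivialize the fiber of $\cL$ at each $p_i$. By \eqref{eqn:values} there are constants $\kappa_i\ne0$, independent of $f$, such that
\[
\bigl(\res_{p_i}(h_1f^2),\dots,\res_{p_i}(h_cf^2)\bigr)=\kappa_i\,f(p_i)^2\,\lambda_i .
\]
Set $\xi_i(f)=\sqrt{\kappa_i}\,f(p_i)$, and consider the linear maps
\[
\xi'=(\xi_1,\dots,\xi_e),\quad \xi''=(\xi_{e+1},\dots,\xi_{2e})\ :\ \rH^0(C,\cL)\longrightarrow\CC^e .
\]
The residue theorem, applied to each of the $c$ differentials, gives
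\begin{equation}\label{eqn:residue}
\bq'(\xi'f)+\bq''(\xi''f)=0\qquad\text{for all }f\in\rH^0(C,\cL).
\end{equation}

By \eqref{eqn:nosections} the map $\xi'$ is injective. Hence there is a linear map $\psi:\CC^e\to\CC^e$ with $\psi\circ\xi'=\sqrt{-1}\,\xi''$. By \eqref{eqn:residue}, the system $\bq'-\bq''\circ\psi$ vanishes on the image of $\xi'$. By Riemann--Roch, this image has dimension $h^0(C,\cL)\ge e-d$.
\end{proof}

\begin{remark}\label{rmk:linear}
Equation \eqref{eqn:residue} also shows that diagonal intersections contain unusually large linear spaces. Let $X$ be as in \eqref{eqn:diagonal}, with $N=n+c+1$ distinct coefficient points on an irreducible curve of degree $\delta$. Taking $e=\lfloor N/2\rfloor$, we see that the affine cone over $X$ contains a vector subspace of dimension at least $\lfloor N/2\rfloor-\lceil\delta/2\rceil$. For a general intersection of $c$ quadrics in $\PP^{N-1}$, the usual dimension count bounds the dimension of such a subspace by $2N/(c+2)$.
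\end{remark}

\subsection{The length of a diagonal system}

\begin{proposition}\label{prop:length}
Let $\bq=\sum_{i=1}^w\lambda_iy_i^2$ be as in \eqref{eqn:presentation}. If its coefficient points lie on a reduced curve $\Gamma$ of degree $\delta$, then
\[
\ell(\bq)\le w+3cm(m-1)\delta .
\]
If moreover the coefficient points are distinct, then $\ell(\bq)\le w+3cm\delta$.
\end{proposition}

\begin{proof}
\textbf{Case 1.} The points are distinct and $\Gamma$ is irreducible.

Write $w=me+\rho$ with $0\le\rho<m$. Divide the first $me$ indices into $m$ consecutive groups of size $e$. The $j$-th group of coefficient vectors defines a diagonal system $\bq^{(j)}$ on $\CC^e$, and the $j$-th group of linear forms defines a linear map $y^{(j)}:V\to\CC^e$. Then
\[
\bq=\sum_{j=1}^m\bq^{(j)}\circ y^{(j)}+\sum_{i>me}\lambda_iy_i^2 .
\]
For $2\le j\le m$, Proposition~\ref{prop:exchange} gives $\bq^{(j)}=\bq^{(1)}\circ\psi_j+\Delta_j$, where $\Delta_j$ vanishes on a subspace of codimension at most $\lceil\delta/2\rceil$. Let $\psi_1$ be the identity, and let $u_{1j},\dots,u_{ej}$ be the components of $\psi_j\circ y^{(j)}$. We obtain
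\[
\bq=\sum_{i=1}^e\lambda_i\bigl(u_{i1}^2+\dots+u_{im}^2\bigr)+\sum_{j=2}^m\Delta_j\circ y^{(j)}+\sum_{i>me}\lambda_iy_i^2 .
\]
When $e=0$, only the last sum is present. By Lemma~\ref{lem:length}, the three sums have length at most $me$, $(m-1)c(\delta+1)$ and $c\rho$, respectively. Therefore
\[
\ell(\bq)\le me+(m-1)c(\delta+2)\le w+3cm\delta .
\]

\textbf{Case 2.} The points are distinct and $\Gamma$ is arbitrary.

Assign each point to one irreducible component that contains it, and apply Case~1 to each component. The degrees of the components add up to $\delta$. So Lemma~\ref{lem:length}(1) gives $\ell(\bq)\le w+3cm\delta$.

\textbf{Case 3.} Repetitions are allowed.

After rescaling the $y_i$, we may assume that proportional coefficient vectors are equal. Remove packets of $m$ terms with equal coefficient vectors for as long as this is possible. Each packet has length at most $m$ by Lemma~\ref{lem:length}(3). Every coefficient point now occurs at most $m-1$ times. So the remaining terms split into $m-1$ subsets, each with distinct coefficient points. Applying Case~2 to these subsets completes the proof.
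\end{proof}

\section{Existence of curves through the coefficient points}\label{sec:existence}

The following interpolation lemma is of a standard kind.

\begin{lemma}\label{lem:interpolation}
Any $w\ge1$ points of $\PP^{c-1}$, distinct or not, lie on a reduced curve of degree at most $c^{\,c-2}\,w^{1-\frac1{c-1}}$.
\end{lemma}

\begin{proof}
Put $d=c-1$. For $d=1$ take the curve $\PP^1$. Suppose that $d\ge2$, and let $t=\lceil d\,w^{1/d}\rceil$. Then $t\le c\,w^{1/d}$ and
\[
\binom{t+d}{d}=\prod_{i=1}^d\Bigl(1+\frac ti\Bigr)\ge\Bigl(1+\frac td\Bigr)^d\ge\bigl(1+w^{1/d}\bigr)^d\ge w+d .
\]
Let $\Sigma\subset(\PP^d)^w$ be the set of $w$-tuples that lie on the support of an effective $1$-cycle of degree $t^{d-1}$. The Chow variety of these cycles is projective, so $\Sigma$ is closed. We show that $\Sigma$ is dense.

Let $C_0\subset\PP^d$ be a smooth complete intersection of $d-1$ forms of degree $t$. It is irreducible, and these forms span the degree $t$ part of its ideal. So the forms of degree $t$ restrict to a space of dimension $\binom{t+d}d-(d-1)>w$ on $C_0$. Hence $w$ general points of $C_0$ impose independent conditions on forms of degree $t$.

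Let $\Omega\subset(\PP^d)^w$ be the open set of tuples that impose independent conditions on these forms. Over $\Omega$ there is a vector bundle whose fiber consists of the $(d-1)$-tuples of forms of degree $t$ vanishing at the given points. In its total space, the locus where the forms cut out a one-dimensional scheme is open. This locus is nonempty by the preceding paragraph. Its image in $\Omega$ is a nonempty open set contained in $\Sigma$.

Thus $\Sigma=(\PP^d)^w$. The support of a cycle as above is a reduced curve of degree at most $t^{d-1}\le c^{\,c-2}w^{(d-1)/d}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:curve}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Part (2) is Lemma~\ref{lem:interpolation}. For part (1), Proposition~\ref{prop:length} and the inequality $m^2\le2^{c+2}$ give
\[
\ell(\bq)\le w-1+3cm^2\delta\le w-1+12c\,2^c\delta .
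\]
By Proposition~\ref{prop:bundle},
\[
\log_2\uc(X)\le\frac{\ell(\bq)-c}2\le\frac{w-c-1}2+6c\,2^c\delta .
\]
An Ulrich bundle of rank $\uc(X)$ is stable by \S\ref{ssec:ulrich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:bounded}]
The lower bounds are Corollary~\ref{cor:lower}. Every variable occurs in the equations \eqref{eqn:diagonal}, since otherwise $X$ would be singular at a coordinate point. So these equations form a presentation \eqref{eqn:presentation} with $w=n+c+1$, and Theorem~\ref{thm:curve}(1) gives
\[
\log_2\uc(X)\le\frac n2+6c\,2^c\delta .
\]
This proves Corollary~\ref{cor:bounded}. Since $w\le(c+2)n$, Theorem~\ref{thm:curve}(2) allows us to take $\delta\le c^{\,c-2}(c+2)\,n^{1-\frac1{c-1}}$. So Theorem~\ref{thm:main} holds with $K_c=6\cdot2^c\,c^{\,c-1}(c+2)$.
\end{proof}

We finish by showing why the argument does not extend to general intersections of quadrics. The matrices of a diagonal system commute. Conversely, a system whose length is close to the number of variables has matrices that nearly commute.

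\begin{proposition}\label{prop:commutator}
Let $c\ge3$, and let $q_a(x)=x^TA_ax$ for symmetric $N\times N$ matrices $A_a$ with $A_1=I$. Then
\[
\ell(\bq)\ge N+\tfrac1{12}\rank[A_2,A_3].
\]
In particular, a general system of $c\ge3$ quadrics in $N$ variables has length at least $N+(N-1)/12$.
\end{proposition}

\begin{proof}
Let $\ell=\ell(\bq)$. Write the column vector $(b_j)$ of \eqref{eqn:sos} as $\sum_as_aJ_ax$, where each $J_a$ is an $\ell\times N$ matrix. Then \eqref{eqn:sos} says that
\[
J_a^TJ_a=A_a,\qquad J_a^TJ_b+J_b^TJ_a=0\quad(a\ne b).
\]
Since $J_1$ is an isometric embedding, $e:=\ell-N$ is nonnegative. After an orthogonal change of coordinates on $\CC^\ell$ we may write
\[
J_1=\begin{pmatrix}I\\0\end{pmatrix},\qquad J_a=\begin{pmatrix}B_a\\M_a\end{pmatrix}\quad(a=2,3),
\]
where $M_a$ has $e$ rows. The relations show that $B_2$ and $B_3$ are skew-symmetric, that $A_a=-B_a^2+M_a^TM_a$, and that
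\[
R:=B_2B_3+B_3B_2=M_2^TM_3+M_3^TM_2 .
\]
So $\rank R\le2e$, and $[B_2^2,B_3]=[B_2,R]$ has rank at most $4e$. Hence
\[
[B_2^2,B_3^2]=[B_2^2,B_3]B_3+B_3[B_2^2,B_3]
\]
has rank at most $8e$. Changing one argument of a commutator by a matrix of rank at most $e$ changes the rank of the commutator by at most $2e$. Therefore $\rank[A_2,A_3]\le12e$.

For the last assertion, a general system has $A_1=I$ in suitable coordinates. If $A_2$ is diagonal with distinct eigenvalues, then every skew-symmetric matrix equals $[A_2,A_3]$ for some symmetric $A_3$. So the commutator of a general pair has rank at least $N-1$.
\end{proof}

This proposition restricts only the bundles that come from Proposition~\ref{prop:bundle}. We do not know whether the Ulrich complexity of a general intersection of three quadrics has a strictly larger exponential rate than that of a diagonal one.

\end{document}
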